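\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
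\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\gr}[1]{\langle #1\rangle}

\title{The Capacity Region of the Gaussian MIMO Broadcast Channel\\ in the Presence of a Listening Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian multi-antenna (MIMO) broadcast channel with private messages when a power-limited jammer also has an input to the channel. The number of receivers, the numbers of antennas and the channel matrices are arbitrary, and there may be a Gaussian state known to the transmitter. The jammer knows the messages, hears a noisy linear function of the entire codeword and state sequence, and may then send any signal that meets its constraint. We determine the randomized coding capacity region of this arbitrarily varying channel and show that dirty paper coding achieves it. For each input covariance, the achievable rates form the intersection of the capacity regions of the Gaussian broadcast channels that memoryless linear attacks induce. In general none of these channels is the worst one, and the transmitter does not know which it faces. We show that a single code nevertheless withstands all of them, and every other attack as well. If the jammer does not hear the transmitter, or hears with a delay of one sample, the capacity region is the intersection of ordinary MIMO broadcast capacity regions over the jammer's noise covariances. From this we obtain the capacity region, without shared randomness, of every compound MIMO broadcast channel whose noise covariances range over compact convex sets. No degradedness is assumed in any of these results.
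\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a transmitter with several antennas that sends independent messages to $K$ receivers while a jammer tries to disrupt them. The channel is linear with Gaussian noise, and it may carry a Gaussian state $\bS$ that the transmitter knows in advance. The jammer knows the messages. It also listens: before choosing its signal $\bJ$, it observes a noisy linear function $\bO$ of the whole codeword $\bX$ and of $\bS$. The transmitter and the receivers share randomness $\Theta$ that the jammer cannot see. Our goal is the capacity region. We also ask whether the coding method that is optimal without a jammer stays optimal with one.

That method is Costa's dirty paper coding~\cite{costa}. Caire and Shamai~\cite{caire} applied it to the multi-antenna downlink, where the transmitter encodes the users one after another and treats the earlier signals as known interference. Weingarten, Steinberg and Shamai~\cite{wss} proved that this achieves the whole capacity region. However, a dirty paper code is tuned to its channel. The precoding matrices, the users' covariances and the encoding order all depend on the channel matrices and the noise covariances. A jammer can change the noise covariance, and one that listens can change the effective channel matrix too. With one antenna there is a worst such change, and the code can be tuned to it. With several antennas there is usually none, since the most harmful direction of jamming depends on the directions in which the user's signal lies.

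Our model is an arbitrarily varying channel (AVC)~\cite{bbt,survey}, and we begin with what is known for one receiver. Against a jammer that observes nothing, Hughes and Narayan found the randomized coding capacity of the scalar~\cite{hn87} and the vector~\cite{hn88} Gaussian AVC. The corresponding results for deterministic codes are in~\cite{cn91,ps-colored}. Sarwate~\cite{sarwate} found the randomized coding capacity of the scalar channel whose jammer hears a noisy copy of the codeword, and limited shared randomness in that setting is studied in~\cite{zvjs}. In the Gaussian watermarking game~\cite{cohen,mihcak} the attacker hears the sum of the codeword and the state. Budkuley, Dey and Prabhakaran~\cite{bdp} found the capacity of the scalar dirty paper channel whose jammer knows the state.

Much less is known for several receivers. Jahn~\cite{jahn} gave an inner bound for the discrete arbitrarily varying broadcast channel. For degraded message sets with causal state information, Pereg and Steinberg~\cite{ps-bc} obtained inner and outer bounds, and showed that the minimax exchange which would make them agree can fail for rate regions. For the Gaussian channel with two single-antenna receivers, one transmit antenna and a jammer that observes nothing, Sarwate and Gastpar~\cite{sg} gave an inner bound and Hosseinigoki and Kosut~\cite{hk} found the capacity region. Both papers concern deterministic codes, and in both the channel is degraded. Mutual information games against a jammer have been studied for single-user channels~\cite{medard,kashyap} and for multi-antenna multiuser channels~\cite{brady}. The payoff in such games is an information quantity, not the error probability of one code under all attacks. To our knowledge the capacity region of the jammed MIMO broadcast channel has not been determined, even with two receivers, shared randomness and a jammer that observes nothing.

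A closely related problem is the compound MIMO broadcast channel~\cite{wsk}, in which each receiver's channel is fixed but is known to the transmitter only to lie in a given set. Its capacity region is unknown in general. The closest exact results that we know of assume a degradedness ordering between the users~\cite{wlssv,chong}.

Our starting point is the central idea of~\cite{bdp}. Given what the jammer knows, a randomized codeword points in a uniformly random direction. The jammer can therefore correlate its signal with the codeword only through its own observation. Any attack then acts on a distance-based decoder like a memoryless attack with the same empirical statistics. In~\cite{bdp} those statistics are two numbers, and an explicit inequality shows that Costa's code withstands all their values. For us they are two matrices, and no explicit worst case is available. We replace the inequality by two minimax arguments. Both rest on writing each dirty paper rate as the maximum of a function that is concave in the precoder and affine in the jammer's statistics.

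\subsection{Contribution and Organization of the Paper}
Section~\ref{sec:setup} fixes the notation and defines the channels. The results, stated in Section~\ref{sec:results}, are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} gives the randomized coding capacity region for any number of receivers, any channel matrices, any linear Gaussian observation at the jammer, and general convex constraints on both inputs. It extends the theorem of~\cite{wss} to channels with a jammer, and the single-receiver results of~\cite{hn88,sarwate,bdp} to broadcast channels.
\item Theorem~\ref{thm:deaf} treats a jammer that does not hear the transmitter or hears with a delay. The capacity region is then what it would be if the jammer sent Gaussian noise and announced its covariance to everyone.
\item Theorem~\ref{thm:compound} gives the capacity region of the compound MIMO broadcast channel with convex sets of noise covariances. These channels need not be degraded, and the codes are deterministic.
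\end{itemize}
Besides the idea from~\cite{bdp} and the theorem of~\cite{wss}, we borrow several known tools. They are random rotation of a code~\cite{hn87,sg}, nearest neighbor decoding against non-Gaussian noise~\cite{lapidoth}, the weighted mean squared error form of a log-determinant~\cite{wmmse}, rejection sampling from a shared list~\cite{harsha}, and Willems' regrouping of broadcast messages~\cite{willems}. The forms we need are proved here. Section~\ref{sec:proofs} contains the proofs of the theorems, and Section~\ref{sec:conclusion} concludes. The lemmas are proved in the appendices.

\section{Notation and Problem Setup}\label{sec:setup}
\subsection{Notation}
All signals are real, logarithms are natural, and $[K]=\{1,\dots,K\}$. A bold letter is a matrix with one column per channel use, and $X_i$ is the $i$-th column of $\bX$. For matrices with $n$ columns we write $\gr{\mathbf A,\mathbf B}=\mathbf A\mathbf B^\T/n$ and $\gr{\mathbf A}=\gr{\mathbf A,\mathbf A}$, and $[\mathbf A;\mathbf B]$ is $\mathbf A$ stacked on $\mathbf B$. The symbol $\preceq$ is the positive semidefinite order. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. A vector or matrix is \emph{standard Gaussian} if its entries are independent standard normal variables. A term $o_P(1)$ tends to zero in probability.

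A \emph{constraint set} is a compact convex set of positive semidefinite matrices that contains a positive definite matrix and, with each of its members, contains every positive semidefinite matrix below it. Total power, per-antenna power and positive definite covariance constraints are examples. We use the following property twice:
\begin{equation}\label{eq:interior}
\text{if $\Lambda$ is in the set and $0\le c<1$, then so is every positive semidefinite matrix close enough to $c\Lambda$.}
\end{equation}
Indeed, such a matrix lies below $c\Lambda+(1-c)\Lambda_0$, where $\Lambda_0$ is a positive definite member. Throughout, the transmitter has $p$ antennas and a constraint set $\cQ$.

\subsection{The Gaussian MIMO Broadcast Channel}
In the channel without a jammer, receiver $k$ observes $H_k\bX$ plus Gaussian noise whose columns are i.i.d.\ with covariance $\Sigma_k\succ0$. We denote this channel by $(H_k,\Sigma_k)_k$.

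A \emph{layering} $t$ consists of an encoding order on $[K]$ and $p\times p$ matrices $Q_1,\dots,Q_K\succeq0$. Let $Q_k^{+}$ be the sum of the $Q_j$ over the users $j$ encoded after $k$. The dirty paper rate of user $k$ is
\begin{equation}\label{eq:rho}
\rho_k(t;H,\Sigma)=\frac12\ln\frac{\det\big(\Sigma+H(Q_k+Q_k^{+})H^\T\big)}{\det\big(\Sigma+HQ_k^{+}H^\T\big)}.
\end{equation}
Let $\cT(Q)$ be the compact set of layerings with $\sum_kQ_k=Q$. Let $\cD\big(Q;(H_k,\Sigma_k)_k\big)$ be the set of nonnegative vectors that are coordinatewise at most some convex combination of the vectors $\big(\rho_k(t;H_k,\Sigma_k)\big)_k$, $t\in\cT(Q)$.

\begin{theorem}[Weingarten, Steinberg and Shamai~\cite{wss}]\label{thm:wss}
Consider deterministic codes with private messages and average probability of error. If every codeword must satisfy $\gr{\bx}\preceq Q$, the capacity region of $(H_k,\Sigma_k)_k$ is $\cD\big(Q;(H_k,\Sigma_k)_k\big)$. If every codeword must satisfy $\gr{\bx}\in\cQ$, it is
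\[
\cC_G\big((H_k,\Sigma_k)_k\big)=\bigcup_{Q\in\cQ}\cD\big(Q;(H_k,\Sigma_k)_k\big).
\]
\end{theorem}
The usual statement allows $\sum_kQ_k\preceq Q$. The two forms agree, because giving the slack to the first user in the order does not lower that user's rate and leaves the other rates unchanged.

\subsection{The Broadcast AVC (BC-AVC)}
Over a block of $n$ channel uses, receiver $k$ and the jammer observe, respectively,
\begin{align}
\bY_k&=H_k\bX+D_k\bS+G_k\bJ+\bZ_k,\qquad k\in[K],\label{eq:Y}\\
\bO&=H_0\bX+D_0\bS+E\bV.\label{eq:O}
\end{align}
The state $\bS$ and the noises $\bV,\bZ_1,\dots,\bZ_K$ are independent standard Gaussian matrices. The coefficient matrices are arbitrary and known to all, and any of them may be zero. Other positive definite noise covariances at the receivers reduce to this form by whitening.

A \emph{deterministic code} has message sets $\cM_1,\dots,\cM_K$, an encoder that maps the messages and $\bS$ to an input with $\gr{\bX}\in\cQ$, and a decoder for each receiver that maps $\bY_k$ to $\cM_k$. A \emph{randomized code} is a random deterministic code $\Theta$, independent of the messages, the state and the noises. Its value is known to the transmitter and to all receivers.

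The jammer knows the distribution of $\Theta$ but not its value. A \emph{jamming strategy} chooses $\bJ$ as a function of the messages, the whole of $\bO$, and private randomness. It must satisfy $\gr{\bJ}\in\cJ$, where $\cJ$ is a constraint set. The \emph{maximum probability of error} $P_e^{(n)}$ is the supremum, over message tuples and jamming strategies, of the probability that at least one receiver decodes incorrectly.

A nonnegative vector $R=(R_1,\dots,R_K)$ is \emph{achievable} if there is a sequence of randomized codes with $n\to\infty$, $P_e^{(n)}\to0$ and $\liminf\frac1n\ln|\cM_k|\ge R_k$ for all $k$. The \emph{capacity region} $\cC$ is the set of achievable vectors. It is closed, by a diagonal argument.

\subsection{The Compound Broadcast Channel}
Here there is no state, no jammer and no shared randomness. The channel is $(H_k,\Sigma_k)_k$, where $\Sigma_k$ is a member of a given set $\cN_k$ and stays fixed during the block. Receiver $k$ knows $\Sigma_k$, and the transmitter does not. Codewords satisfy $\gr{\bx}\in\cQ$. A rate vector is achievable if the average probability of error of a sequence of deterministic codes tends to zero uniformly over $\cN_1\times\dots\times\cN_K$.

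\section{The Main Results}\label{sec:results}
An \emph{input design} is a pair of matrices $(\Xi,Q)$ with $Q\succeq0$ and $\Xi\Xi^\T+Q\in\cQ$. It describes an input $X=\Xi S+X'$ in which $X'$ has covariance $Q$ and is uncorrelated with $S$. The jammer's observation then has covariance
\[
\Sigma_O=H_0QH_0^\T+(H_0\Xi+D_0)(H_0\Xi+D_0)^\T+EE^\T.
\]
A \emph{linear attack} on this design is a pair $a=(A,N)$ with $N\succeq0$ and $A\Sigma_OA^\T+N\in\cJ$. It describes a jammer that sends $J=AO+W$, where $W$ is independent Gaussian noise of covariance $N$. Apart from a multiple of $S$, receiver $k$ then sees $X'$ through the Gaussian channel
\begin{equation}\label{eq:induced}
H_k^a=H_k+G_kAH_0,\qquad \Sigma_k^a=I+G_k\big(AEE^\T A^\T+N\big)G_k^\T.
\end{equation}
Define
\begin{equation}\label{eq:region}
\cR(\Xi,Q)=\bigcap_{a_1,\dots,a_K}\cD\big(Q;(H_k^{a_k},\Sigma_k^{a_k})_k\big),
\end{equation}
where each $a_k$ ranges over the linear attacks on $(\Xi,Q)$.

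\begin{theorem}[BC-AVC Capacity Region]\label{thm:main}
The capacity region of the BC-AVC is
\[
\cC=\bigcup_{(\Xi,Q)}\cR(\Xi,Q),
\]
where the union is over all input designs.
\end{theorem}

\begin{remark}
There is only one jammer, yet \eqref{eq:region} has a separate attack for each receiver. The reason is that the code must protect every receiver, whichever one the jammer aims at.
\end{remark}

\begin{remark}
The converse needs only the average probability of error. It uses a jammer that ignores the messages and chooses $J_i$ from $O_1,\dots,O_i$. Hence the region is the same under the average error criterion, and it is also the same for such a causal jammer.
\end{remark}

\begin{remark}
The region need not be convex. Take $K=p=2$, $H_1=(1,0)$, $H_2=(0,1)$, $G_1=G_2=1$, $H_0=I$, $E=0$ and no state. Let the total powers of the transmitter and the jammer be $P$ and $P_J$, with $P_J<P\le2P_J$. Every admissible $Q$ has a diagonal entry $Q_{kk}\le P_J$. For that $k$ the attack $a=(-H_k,0)$ is allowed and gives $H_k^a=0$. So $R_1R_2=0$ throughout $\cC$. On the other hand, with $Q=\diag(P,0)$ every attack leaves receiver~1 a gain of at least $1-\sqrt{P_J/P}$ and a noise variance of at most $1+P_J$. Thus each user alone has a positive rate.
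\end{remark}

The formula simplifies when listening is of no use to the jammer. We call the jammer \emph{delayed} if $J_i$ may depend on $\bO$ only through $O_1,\dots,O_{i-1}$.

\begin{theorem}[Jammers That Cannot Hear the Current Input]\label{thm:deaf}
If $H_0=0$, or if the jammer is delayed, then the capacity region of the BC-AVC is
\begin{equation}\label{eq:deaf}
\bigcap_{\Lambda_1,\dots,\Lambda_K\in\cJ}\cC_G\big((H_k,\,I+G_k\Lambda_kG_k^\T)_k\big).
\end{equation}
\end{theorem}

\begin{remark}
The case $H_0=0$, $D_0=I$, $E=0$ is a jammer that knows the state. The region \eqref{eq:deaf} depends neither on the state nor on the jammer's knowledge of it. For one receiver and one antenna this is the dirty paper result of~\cite{bdp}.
\end{remark}

\begin{theorem}[Compound Capacity Region]\label{thm:compound}
Let each $\cN_k$ be a nonempty compact convex set of positive definite matrices. Then the capacity region of the compound broadcast channel is
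\begin{equation}\label{eq:compound}
\bigcap_{\Sigma_1\in\cN_1,\dots,\Sigma_K\in\cN_K}\cC_G\big((H_k,\Sigma_k)_k\big).
\end{equation}
\end{theorem}

\begin{remark}
Convexity cannot be dropped, even for one receiver. Take $H_1=I$, $p=2$, total power $P$ and $\cN_1=\{\diag(1,\nu),\diag(\nu,1)\}$. Each of the two channels has capacity at least $\frac12\ln(1+P)$, while the compound capacity tends to $\frac12\ln(1+P/2)$ as $\nu\to\infty$.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:main}: The BC-AVC Capacity Region}
\subsubsection{Converse}
Which linear attacks the jammer can afford depends on the empirical covariance of the input, and this may vary from codeword to codeword. We therefore work with a constant fraction of the codewords on which it is nearly fixed. The next lemma turns such a fraction into a full code. It is proved in Appendix~\ref{app:regroup}.

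\begin{lemma}\label{lem:regroup}
Fix a channel $(H_k,\Sigma_k)_k$, a matrix $Q'\succeq0$, a constant $\gamma>0$ and a sequence $\epsilon_n\to0$. Consider a sequence of deterministic encoders and decoders with $\liminf\frac1n\ln|\cM_k|\ge R_k$ for all $k$. Call a message tuple good if its codeword satisfies $\gr{\bx}\preceq Q'$ and its $K$ error probabilities sum to at most $\epsilon_n$. If at least a fraction $\gamma$ of the tuples is good for all large $n$, then $R\in\cD\big(Q';(H_k,\Sigma_k)_k\big)$.
\end{lemma}

Take a sequence of randomized codes that achieves $R$, and let the message tuple $M$ be uniform. The law of $\gr{[\bX;\bS]}$ does not depend on the jammer. These laws are tight, because $\gr{\bX}\in\cQ$ and $\gr{\bS}\to I$ in probability. Pass to a weakly convergent subsequence, and choose a point
\[
\begin{pmatrix}Q_X&\Xi\\ \Xi^\T&I\end{pmatrix}
\]
in the support of the limit. This matrix is positive semidefinite and $Q_X\in\cQ$. Hence $(\Xi,Q)$ with $Q=Q_X-\Xi\Xi^\T$ is an input design. We show that $R\in\cR(\Xi,Q)$.

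Put $\bX'=\bX-\Xi\bS$. For $\eta>0$ define the event
\[
\cE_\eta=\big\{\|\gr{[\bX';\bS]}-\diag(Q,I)\|<\eta\big\}.
\]
By the portmanteau theorem there is $\gamma=\gamma(\eta)>0$ such that $\PP(\cE_\eta)\ge2\gamma$ for all large $n$.

Fix linear attacks $a_k=(A_k,N_k)$, $k\in[K]$, and a number $c\in(0,1)$. Let $a_k'=(cA_k,c^2N_k)$, and let
\[
\bJ^{(k)}=cA_k\bO+\bW_k=cA_k\big(H_0\bX'+(H_0\Xi+D_0)\bS\big)+cA_kE\bV+\bW_k,
\]
where $\bW_k$ is independent of everything else and has i.i.d.\ centered Gaussian columns of covariance $c^2N_k$. Condition on any value of $(\bX',\bS)$ in $\cE_\eta$. By Chebyshev's inequality, uniformly over such values, $\gr{\bJ^{(k)}}$ is within $O(\eta)+o_P(1)$ of $c^2(A_k\Sigma_OA_k^\T+N_k)$. By \eqref{eq:interior}, for every small enough $\eta$,
\[
\PP\big(\cE_\eta,\ \gr{\bJ^{(k)}}\notin\cJ\big)\to0 .
\]

Consider the jammer that sends the columns of $\bJ^{(k)}$ for as long as its constraint allows and is silent afterwards. This is a legal strategy, and it sends all of $\bJ^{(k)}$ whenever $\gr{\bJ^{(k)}}\in\cJ$. Let $e_k(\Theta,\bS,M)$ be the conditional probability that receiver $k$ errs when all of $\bJ^{(k)}$ is sent, legal or not. We obtain
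\[
\delta_n:=\EE\Big[\mathbf 1_{\cE_\eta}\sum_ke_k(\Theta,\bS,M)\Big]\le KP_e^{(n)}+o(1)\to0.
\]
By Markov's inequality, for large $n$ the event that $\cE_\eta$ holds and $\sum_ke_k\le\sqrt{\delta_n}$ has probability at least $\gamma$. So we can fix values of $\Theta$ and $\bS$ for which this event holds for at least a fraction $\gamma$ of the message tuples.

Under $\bJ^{(k)}$, the output $\bY_k$ is the sum of $H_k^{a_k'}\bX'$, a fixed matrix times $\bS$, and independent Gaussian noise with i.i.d.\ columns of covariance $\Sigma_k^{a_k'}$. The second term is now a constant, which a decoder can add for itself. Thus $\bX'$ defines a deterministic code for $(H_k^{a_k'},\Sigma_k^{a_k'})_k$. On $\cE_\eta$ we have $\gr{\bX'}\preceq Q+\eta I$. Lemma~\ref{lem:regroup} gives
\[
R\in\cD\big(Q+\eta I;(H_k^{a_k'},\Sigma_k^{a_k'})_k\big).
\]
Now let $c\to1$ and $\eta\to0$. By Carath\'eodory's theorem, $K+1$ layerings suffice to witness each of these memberships. Along a subsequence these layerings and their weights converge. Since \eqref{eq:rho} is continuous, $R\in\cD\big(Q;(H_k^{a_k},\Sigma_k^{a_k})_k\big)$. The attacks were arbitrary and $(\Xi,Q)$ was chosen before them, so $R\in\cR(\Xi,Q)$.

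\subsubsection{Achievability}
Fix an input design $(\Xi,Q)$, a vector $R\in\cR(\Xi,Q)$ and $\epsilon>0$. We first choose the parameters of the code in a model with one channel use.

Let $\zeta=(S,\xi_1,\dots,\xi_K,V,Z_1,\dots,Z_K)$ be a standard Gaussian vector, with $\xi_k\in\RR^p$. For $t\in\cT(Q)$ put
\begin{equation}\label{eq:oneletter}
X=\Xi S+\sum_kQ_k^{1/2}\xi_k,\qquad O=H_0X+D_0S+EV.
\end{equation}
Let $\sigma_k$ consist of $S$ and the $\xi_j$ of the users encoded before $k$. This is the interference that is known when user $k$ is encoded. The covariance of $O$ is $\Sigma_O$ for every $t$. Write $\Sigma_O=\Phi\Phi^\T$ with $\Phi$ of full column rank, and let $\Phi^\dagger$ be its pseudoinverse. Then
\[
O=\Phi\omega,\qquad\text{where }\ \omega=\Phi^\dagger O=L_t\zeta\ \text{ and }\ L_tL_t^\T=I.
\]
If $\Sigma_O=0$, then $\omega$ is the empty vector.

We describe attacks by their second moments. The set
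\[
\cA=\{(C,\Lambda):\Lambda\in\cJ,\ CC^\T\preceq\Lambda\}
\]
is compact and convex. For $b=(C,\Lambda)\in\cA$ let $J=C\omega+W$, where $W$ is centered Gaussian with covariance $\Lambda-CC^\T$ and independent of $\zeta$. This is the linear attack $a(b)=(C\Phi^\dagger,\Lambda-CC^\T)$. The second moment matrix of $(\zeta,J)$ is
\begin{equation}\label{eq:Pi}
\Pi_t(b)=\begin{pmatrix}I&L_t^\T C^\T\\ CL_t&\Lambda\end{pmatrix},
\end{equation}
which is affine in $b$. With $Y_k=H_kX+D_kS+G_kJ+Z_k$, we have
\[
r_k(t,b):=\rho_k\big(t;H_k^{a(b)},\Sigma_k^{a(b)}\big)=I(\xi_k;Y_k\mid\sigma_k).
\]
The function $r_k$ is continuous on $\cT(Q)\times\cA$.

A \emph{precoder} for user $k$ is a triple $\theta=(\Gamma,B,F)$ of matrices, with $\Gamma$ symmetric positive definite of size $p$. It specifies the auxiliary variable $U=\Gamma\xi_k+B\sigma_k$ and the receiver's estimate $FY_k$ of it. Define
\begin{equation}\label{eq:g}
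g_k(t,\theta,b)=\ln\det\Gamma+\frac p2-\frac12\,\EE\big\|\Gamma\xi_k+B\sigma_k-FY_k\big\|^2 .
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:minimax}.

\begin{lemma}\label{lem:var}
For fixed $t$, the function $g_k$ is concave in $\theta$ and affine in $b$, and $r_k(t,b)=\max_\theta g_k(t,\theta,b)$. In particular, $r_k(t,b)$ is convex in $b$.
\end{lemma}

\begin{lemma}\label{lem:minimax}
Let $\cT$ be a compact metric space and $\mathcal B$ a compact convex subset of a Euclidean space. Let $r_1,\dots,r_K$ be continuous on $\cT\times\mathcal B$ and convex in the second argument. Suppose that for every $b_1,\dots,b_K\in\mathcal B$ there is a finitely supported distribution $\lambda$ on $\cT$ with $\sum_t\lambda_tr_k(t,b_k)\ge R_k$ for all $k$. Then for every $\epsilon>0$ there is one finitely supported distribution $\lambda$ with
\[
\sum_t\lambda_tr_k(t,b)\ge R_k-\epsilon\qquad\text{for all }k\in[K]\text{ and all }b\in\mathcal B.
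\]
\end{lemma}

Since $R\in\cR(\Xi,Q)$, Lemma~\ref{lem:minimax} applies with $\cT=\cT(Q)$ and $\mathcal B=\cA$. Fix the resulting $\lambda$. From now on $t$ ranges over its finite support.

Sion's theorem~\cite{sion} allows a supremum over a convex set and a minimum over a compact convex set to be exchanged, if the function is continuous, concave in the first variable and convex in the second. With Lemma~\ref{lem:var} it gives, for each $k$,
\[
\sup_{(\theta_t)_t}\ \min_{b\in\cA}\ \sum_t\lambda_tg_k(t,\theta_t,b)=\min_{b\in\cA}\sum_t\lambda_tr_k(t,b)\ge R_k-\epsilon.
\]
Choose precoders $\theta_{k,t}=(\Gamma_{k,t},B_{k,t},F_{k,t})$ that come within $\epsilon$ of this supremum. Let $\cA_\kappa$ be defined like $\cA$ with $(1+\kappa)\cJ$ in place of $\cJ$. It is the image of $\cA$ under $(C,\Lambda)\mapsto(\sqrt{1+\kappa}\,C,(1+\kappa)\Lambda)$. By continuity we can fix $\kappa\in(0,\epsilon)$ such that
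\begin{equation}\label{eq:robust}
\sum_t\lambda_t\,g_k(t,\theta_{k,t},b)\ge R_k-3\epsilon\qquad\text{for all }k\in[K]\text{ and all }b\in\cA_\kappa .
\end{equation}

Let $f_{k,t}(u)$ be the density of $U=\Gamma_{k,t}\xi_k+B_{k,t}\sigma_k$, and let $f_{k,t}(u|\sigma)$ be its conditional density given $\sigma_k=\sigma$. With $h$ denoting differential entropy, put
\begin{equation}\label{eq:beta}
\beta_{k,t}=I(U;\sigma_k)=h(f_{k,t})-\frac p2\ln(2\pi e)-\ln\det\Gamma_{k,t},\qquad \beta_k=\sum_t\lambda_t\beta_{k,t}.
\end{equation}

The code has block length $n'=\lfloor(1+\kappa)n\rfloor$. The transmitter is silent in the last $n'-n$ channel uses, and the receivers ignore them. Below, bold letters refer to the first $n$ uses, so that $\gr{\bJ}\in(1+\kappa)\cJ$. What the jammer hears in the remaining uses is independent of the first $n$ uses and of $\Theta$, and we count it as part of its private randomness.

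\smallskip\noindent\emph{Code construction:}
\begin{itemize}
\item Partition $[n]$ into slots $I_t$ of sizes $n_t$ with $n_t/n\to\lambda_t$. Let $|\cM_k|=\lceil e^{n(R_k-7\epsilon)}\rceil$.
\item For each user $k$, slot $t$ and message $m\in\cM_k$, draw a list of $\lceil e^{n_t(\beta_{k,t}+2\epsilon)}\rceil$ matrices with columns indexed by $I_t$. All their columns are independent with density $f_{k,t}$. Attach to each matrix a label that is uniform on $[0,1]$.
\item Draw $\Psi$ from the Haar measure on the $n\times n$ orthogonal matrices. All these choices are independent, and together they form $\Theta$.
\end{itemize}
\emph{Encoding:}
\begin{itemize}
\item Compute $\tilde\bS=\bS\Psi^\T$. In each slot $t$, process the users in the order given by $t$.
\item When user $k$ is reached, the vectors $\sigma_{k,i}$, $i\in I_t$, are known. They consist of $\tilde S_i$ and the $\xi_{j,i}$ of the earlier users. For a matrix $\bu$ in the list of $(k,t,m_k)$ put
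\[
\ell(\bu)=e^{-n_t(\beta_{k,t}+\epsilon)}\prod_{i\in I_t}\frac{f_{k,t}(u_i|\sigma_{k,i})}{f_{k,t}(u_i)} .
\]
Mark $\bu$ if $\ell(\bu)\le1$ and its label is at most $\ell(\bu)$. Select the first marked matrix, or the first matrix if none is marked. With its columns $U_{k,i}$, set $\xi_{k,i}=\Gamma_{k,t}^{-1}(U_{k,i}-B_{k,t}\sigma_{k,i})$.
\item For $i\in I_t$ put $\tilde X_i=\Xi\tilde S_i+\sum_kQ_k^{1/2}\xi_{k,i}$, with the matrices $Q_k$ of layering $t$. Send $\bX=\tilde\bX\Psi$ if $\bX\bX^\T/n'\in\cQ$, and send zero otherwise.
\end{itemize}
\emph{Decoding:}
\begin{itemize}
\item Receiver $k$ computes $\tilde\bY_k=\bY_k\Psi^\T$. A \emph{candidate} for message $m$ is a matrix $\bu$ with $n$ columns, formed by choosing one matrix from the list of $(k,t,m)$ for each slot $t$. Its score is
\begin{equation}\label{eq:score}
s_k(\bu)=\sum_t\sum_{i\in I_t}\ln\frac{\varphi(u_i-F_{k,t}\tilde Y_{k,i})}{f_{k,t}(u_i)},
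\end{equation}
where $\varphi$ is the standard Gaussian density on $\RR^p$.
\item If exactly one message has a candidate with score at least $n(\beta_k+R_k-4\epsilon)$, the receiver outputs that message. Otherwise it outputs a fixed message.
\end{itemize}
The encoder treats the slots separately, which lets it use a different order in each. The decoder treats them jointly, because \eqref{eq:robust} bounds only the sum over slots.

\smallskip\noindent\emph{Probability of error analysis:}\\
Fix the messages and a jamming strategy. None of the bounds below depends on either. We analyze the encoder that always sends $\tilde\bX\Psi$, and check at the end that it violates the input constraint with vanishing probability.

First consider the wrong messages of user $k$. These exist only if $R_k>7\epsilon$. The encoder never reads their lists, so each of their candidates $\bu$ is independent of $\tilde\bY_k$. Since $\varphi$ integrates to one, $\EE\,e^{s_k(\bu)}=1$. The number of such candidates is at most $e^{n(R_k-7\epsilon+\beta_k+2\epsilon)+o(n)}$. By Markov's inequality and the union bound, the probability that any of them reaches the threshold is at most
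\begin{equation}\label{eq:wrong}
e^{n(R_k+\beta_k-5\epsilon)+o(n)}\,e^{-n(\beta_k+R_k-4\epsilon)}=e^{-n\epsilon+o(n)}.
\end{equation}

It remains to show that the candidate selected by the encoder reaches the threshold. Put $\tilde\bV=\bV\Psi^\T$, $\tilde\bZ_k=\bZ_k\Psi^\T$ and $\tilde\bJ=\bJ\Psi^\T$. Let $\bzeta$ have columns
\[
\zeta_i=(\tilde S_i,\xi_{1,i},\dots,\xi_{K,i},\tilde V_i,\tilde Z_{1,i},\dots,\tilde Z_{K,i}),
\]
and let $\bomega$ have columns $\omega_i=L_t\zeta_i$ for $i\in I_t$. Then $\bO=\Phi\,\bomega\Psi$. So $\bJ$ is a function of $\bomega\Psi$ and of randomness that is independent of $(\bzeta,\Psi)$. Also, for $i\in I_t$, the vectors $U_{k,i}$ and $\tilde Y_{k,i}$ are the same linear functions of $(\zeta_i,\tilde J_i)$ as $U$ and $Y_k$ are of $(\zeta,J)$ in the model with one channel use.

Call the law under which $\bzeta$ is standard Gaussian and independent of $\Psi$ the \emph{ideal law}. We need two lemmas, both proved in Appendix~\ref{app:random}.

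\begin{lemma}\label{lem:enc}
The total variation distance between the law of $(\bzeta,\Psi)$ and the ideal law tends to zero as $n\to\infty$.
\end{lemma}

\begin{lemma}[Markov Lemma for Rotated Codes]\label{lem:markov}
Under the ideal law, put $\bomega'=\bomega\Psi$ and
\[
\hat\Lambda=\gr{\bJ},\qquad \hat C=\gr{\bJ,\bomega'}\gr{\bomega'}^{-1/2}.
\]
For large $n$, the random pair $\hat b=(\hat C,\hat\Lambda)$ lies in $\cA_\kappa$ almost surely. For every slot $t$,
\[
\frac1n\sum_{i\in I_t}\begin{pmatrix}\zeta_i\\ \tilde J_i\end{pmatrix}\begin{pmatrix}\zeta_i\\ \tilde J_i\end{pmatrix}^{\!\T}=\lambda_t\,\Pi_t(\hat b)+o_P(1),
\]
uniformly over jamming strategies.
\end{lemma}

Lemma~\ref{lem:markov} is our version of the idea from~\cite{bdp} described in Section~\ref{sec:intro}. It says that every strategy has the second moments of a linear attack. It also says that this attack is \emph{the same in every slot}, so the jammer cannot adapt to the time sharing.

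The score of the selected candidate is a function of $(\bzeta,\Psi)$ and the jammer's private randomness. By Lemma~\ref{lem:enc} we may compute its distribution under the ideal law, at a cost of $o(1)$ in probability. Each summand in \eqref{eq:score} is a constant plus a quadratic form in $(\zeta_i,\tilde J_i)$. Let $\EE_{t,b}$ denote expectation in the model with one channel use, with layering $t$, precoder $\theta_{k,t}$ and attack $b$. By Lemma~\ref{lem:markov}, the score divided by $n$ equals
\begin{align*}
&\sum_t\lambda_t\Big(h(f_{k,t})-\frac p2\ln(2\pi)-\frac12\,\EE_{t,\hat b}\|U-F_{k,t}Y_k\|^2\Big)+o_P(1)\\
&\qquad\stackrel{(a)}{=}\beta_k+\sum_t\lambda_t\,g_k(t,\theta_{k,t},\hat b)+o_P(1)\\
&\qquad\stackrel{(b)}{\ge}\beta_k+R_k-3\epsilon+o_P(1).
\end{align*}
Step $(a)$ uses \eqref{eq:g} and \eqref{eq:beta}, and step $(b)$ uses \eqref{eq:robust}. So the selected candidate reaches the threshold with probability tending to one.

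Finally, under the ideal law,
\[
\frac{\bX\bX^\T}{n'}=\frac{\tilde\bX\tilde\bX^\T}{n'}=\frac{\Xi\Xi^\T+Q}{1+\kappa}+o_P(1).
\]
By \eqref{eq:interior} and Lemma~\ref{lem:enc}, the input constraint holds with probability tending to one. Together with \eqref{eq:wrong}, this shows that the maximum probability of error tends to zero. The rate of user $k$ is at least $(R_k-7\epsilon)/(1+\epsilon)$ in the limit. Since $\epsilon$ is arbitrary and $\cC$ is closed, $R\in\cC$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:deaf}: Jammers That Cannot Hear the Current Input}
For $\Lambda_1,\dots,\Lambda_K\in\cJ$, write $\cD(Q;\Lambda)$ for $\cD\big(Q;(H_k,I+G_k\Lambda_kG_k^\T)_k\big)$. We first show that in both cases the capacity region is
\begin{equation}\label{eq:unionfirst}
\bigcup_{Q\in\cQ}\ \bigcap_{\Lambda_1,\dots,\Lambda_K\in\cJ}\cD(Q;\Lambda).
\end{equation}

Suppose $H_0=0$. In \eqref{eq:induced} we have $H_k^a=H_k$. The matrix $AEE^\T A^\T+N$ lies below $A\Sigma_OA^\T+N$, and hence it is in $\cJ$. Every member of $\cJ$ arises in this way, with $A=0$. Also $Q\in\cQ$ for every input design, and $(0,Q)$ is an input design for every $Q\in\cQ$. So Theorem~\ref{thm:main} gives \eqref{eq:unionfirst}.

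Suppose the jammer is delayed. The converse of Theorem~\ref{thm:main}, restricted to attacks with $A_k=0$, uses a jammer that ignores $\bO$. It shows that every achievable vector lies in \eqref{eq:unionfirst}. For achievability, repeat the proof of Theorem~\ref{thm:main} with $\Xi=0$, and choose the parameters for the compact convex set $\{0\}\times\cJ$ in place of $\cA$. Then \eqref{eq:robust} holds for all $b=(0,\Lambda)$ with $\Lambda\in(1+\kappa)\cJ$. Under the ideal law the columns $\omega_i'$ of $\bomega'$ are i.i.d.\ standard Gaussian. The vector $J_i$ depends only on $\omega_1',\dots,\omega_{i-1}'$ and on independent randomness. So each entry of $\gr{\bJ,\bomega'}$ is a sum of martingale differences, with variance at most $\EE\tr\gr{\bJ}/n=O(1/n)$. Hence $\hat C=o_P(1)$. We may therefore replace $\hat b$ by $(0,\hat\Lambda)$ in the analysis of the score, and the rest of the proof is unchanged.

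We now exchange the union and the intersection. The set \eqref{eq:unionfirst} is clearly contained in \eqref{eq:deaf}. Conversely, let $R$ lie in \eqref{eq:deaf}. Apply Lemma~\ref{lem:minimax} with
\[
\cT=\bigcup_{Q\in\cQ}\cT(Q),\qquad \mathcal B=\cJ,\qquad r_k(t,\Lambda)=\rho_k(t;H_k,I+G_k\Lambda G_k^\T).
\]
The required convexity is the case $C=0$ of Lemma~\ref{lem:var}. We obtain a distribution $\lambda$ with $\sum_t\lambda_tr_k(t,\Lambda)\ge R_k-\epsilon$ for all $k$ and all $\Lambda\in\cJ$.

Let $Q^{(t)}$ be the total covariance of layering $t$, and put $Q=\sum_t\lambda_tQ^{(t)}\in\cQ$. Fix $\Lambda_1,\dots,\Lambda_K$. On the corresponding Gaussian channel, time sharing with weights $\lambda_t$ achieves the vector $\big(\sum_t\lambda_tr_k(t,\Lambda_k)\big)_k$ under the constraint $\gr{\bx}\preceq Q$. By Theorem~\ref{thm:wss} this vector lies in $\cD(Q;\Lambda)$. Since $Q$ does not depend on the $\Lambda_k$, the vector $\big(\max(R_k-\epsilon,0)\big)_k$ lies in \eqref{eq:unionfirst}. That set is a capacity region and hence closed, so it contains $R$. \hfill$\blacksquare$

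\subsection{Proof of Theorem~\ref{thm:compound}: The Compound Capacity Region}
\subsubsection{Converse}
A code for the compound channel is a code for each of its members. So Theorem~\ref{thm:wss} shows that the capacity region is contained in \eqref{eq:compound}.

\subsubsection{Achievability}
Let $R$ lie in \eqref{eq:compound}, let $\epsilon>0$, and put $R_k'=\max(R_k-\epsilon,0)$. The function \eqref{eq:rho} is uniformly continuous on compact sets of layerings and positive definite noise covariances. So there is $\delta>0$ such that
\begin{equation}\label{eq:slack}
R'\in\cC_G\big((H_k,\Sigma_k+2\delta I)_k\big)\qquad\text{for all }\Sigma_k\in\cN_k,\ k\in[K].
\end{equation}

Choose $v>0$ with $vI\preceq\Sigma$ for every member $\Sigma$ of every $\cN_k$. Consider the BC-AVC
\[
\bY_k=H_k\bX+\bJ_k+\sqrt v\,\bZ_k,\qquad \bJ=[\bJ_1;\dots;\bJ_K],
\]
in which the jammer observes nothing. Let $\cJ$ consist of the matrices $\Lambda\succeq0$ such that, for each $k$, the $k$-th diagonal block satisfies $vI+\Lambda_{kk}\preceq\Sigma+2\delta I$ for some $\Sigma\in\cN_k$. This is a constraint set, because each $\cN_k$ is compact and convex and $2\delta I\in\cJ$. Reducing a noise covariance cannot shrink $\cC_G$. Hence \eqref{eq:slack} and Theorem~\ref{thm:deaf} show that a sequence of randomized codes achieves $R'$ on this BC-AVC.

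For each $k$ choose finitely many $\Sigma_k^{(j)}\in\cN_k$ such that every member of $\cN_k$ is within $\delta$ of one of them. Let $\bJ_k$ have i.i.d.\ centered Gaussian columns of covariance $\Sigma_k^{(j)}+\delta I-vI$, and let the other blocks of $\bJ$ be zero. This signal satisfies the jammer's constraint with probability tending to one. So receiver $k$ has vanishing error probability on the Gaussian channel with noise covariance $\Sigma_k^{(j)}+\delta I$. There are finitely many pairs $(k,j)$. We can therefore fix $\Theta$ so that the sum of the corresponding average error probabilities tends to zero.

On the compound channel, receiver $k$ picks $j$ with $\Sigma_k\preceq\Sigma_k^{(j)}+\delta I$. It adds independent Gaussian noise of covariance $\Sigma_k^{(j)}+\delta I-\Sigma_k$ and then decodes. Some fixed value of the added noise does at least as well, so the decoder can be made deterministic. Thus $R'$ is achievable. Letting $\epsilon\to0$ completes the proof. \hfill$\blacksquare$

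\section{Discussion and Conclusion}\label{sec:conclusion}
We determined the randomized coding capacity region of the Gaussian MIMO broadcast channel with a jammer that listens to the transmitter and to the state. Dirty paper coding remains optimal. Once the input design is fixed, arbitrary attacks cost no more than memoryless linear attacks that are announced in advance. Two facts account for this. A shared rotation reduces every attack to one pair of second moment matrices, common to all time-sharing slots. Each dirty paper rate is convex in that pair, so one choice of layerings and precoders serves all pairs. The same convexity gave the capacity region of the compound channel with convex sets of noise covariances.

Our results have three limits. Theorems~\ref{thm:main} and~\ref{thm:deaf} assume unlimited shared randomness, and we have not determined how much a listening jammer makes necessary. We treated only private messages. With a common message a receiver faces two rate constraints, whose worst attacks may differ, and our converse assigns it only one attack. Finally, Theorem~\ref{thm:compound} concerns uncertainty in the noise. It does not settle the compound channel with an arbitrary set of channel matrices.

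\appendices
\section{Proof of Lemma~\ref{lem:regroup}}\label{app:regroup}
The argument follows the idea of Willems~\cite{willems}. By averaging, we can fix the messages of the users with $R_k=0$ so that the fraction $\gamma_n$ of good tuples is still at least $\gamma$. If no user remains, there is nothing to prove. Below, $k$ ranges over the remaining users, whose message sets grow exponentially.

Let $\cM_k'$ have $\lfloor|\cM_k|/n\rfloor$ elements. Choose independent uniformly random injections $\iota_k:\cM_k'\times[n]\to\cM_k$. For a tuple $m'$ of new messages, consider the $n$ old tuples $\big(\iota_k(m_k',j)\big)_k$, $j\in[n]$. Each is uniform, and so is good with probability $\gamma_n$. Two of them are both good with probability at most
\[
\gamma_n^2\prod_k\frac{|\cM_k|}{|\cM_k|-1}=\gamma_n^2(1+o(1)).
\]
The number of good ones thus has mean $n\gamma_n$ and variance at most $n\gamma_n+o(n^2\gamma_n^2)$. By Chebyshev's inequality, it is zero with probability at most $1/(n\gamma)+o(1)$. Fix injections for which only a fraction $o(1)$ of the tuples $m'$ has no good old tuple.

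To send $m'$, transmit the codeword of one of its good old tuples, or zero if there is none. Receiver $k$ applies its old decoder, inverts $\iota_k$ if possible, and discards $j$. Every codeword of the new code satisfies $\gr{\bx}\preceq Q'$. Its average probability of error is at most $\epsilon_n+o(1)$, and the limiting rates of the remaining users are unchanged. Theorem~\ref{thm:wss} now gives the claim. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:var} and~\ref{lem:minimax}}\label{app:minimax}
\subsection{Proof of Lemma~\ref{lem:var}}
The vector $\Gamma\xi_k+B\sigma_k-FY_k$ is a linear function of $(\zeta,J)$ whose coefficients are linear in $\theta$ and do not depend on $b$. So its mean square is a convex quadratic in $\theta$, and by \eqref{eq:Pi} it is affine in $b$. Since $\ln\det$ is concave on positive definite matrices, the first claim follows.

Let $\Delta$ be the conditional covariance of $\xi_k$ given $(\sigma_k,Y_k)$. It is positive definite, because $Y_k$ contains the independent noise $Z_k$. All variables are centered and jointly Gaussian, so
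\[
r_k(t,b)=I(\xi_k;\sigma_k,Y_k)=-\tfrac12\ln\det\Delta .
\]
For fixed $\Gamma$, the best $(B,F)$ makes $FY_k-B\sigma_k$ the conditional mean of $\Gamma\xi_k$. This gives
\[
\max_{B,F}g_k=\ln\det\Gamma+\frac p2-\frac12\tr(\Gamma\Delta\Gamma)
=-\frac12\ln\det\Delta+\frac12\sum_{j=1}^p(\ln x_j+1-x_j),
\]
where $x_1,\dots,x_p$ are the eigenvalues of $\Gamma\Delta\Gamma$. The last sum is at most zero, and it is zero for $\Gamma=\Delta^{-1/2}$. Hence $\max_\theta g_k=r_k$. A maximum of affine functions of $b$ is convex. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:minimax}}
By uniform continuity there are finite sets $\cT_0\subset\cT$ and $\mathcal B_0\subset\mathcal B$ with the following property. Replacing $t$ by a nearest point of $\cT_0$, or $b$ by a nearest point of $\mathcal B_0$, changes each $r_k(t,b)$ by at most $\epsilon/2$. Consider the finite zero-sum game in which the maximizer picks $t\in\cT_0$, the minimizer picks $(k,b)\in[K]\times\mathcal B_0$, and the payoff is $r_k(t,b)-R_k$.

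Fix a mixed strategy of the minimizer. Let $\mu_k$ be the probability that it picks $k$, and let $\bar b_k\in\mathcal B$ be the conditional mean of $b$ given $k$. If $\mu_k=0$, choose $\bar b_k$ arbitrarily. By Jensen's inequality, the expected payoff at any $t$ is at least
\[
\sum_k\mu_k\big(r_k(t,\bar b_k)-R_k\big).
\]
The hypothesis, applied to $\bar b_1,\dots,\bar b_K$, gives a distribution on $\cT$ under which this expression has nonnegative mean. So it is nonnegative at some $t\in\cT$, and at least $-\epsilon/2$ at some $t\in\cT_0$.

By von Neumann's minimax theorem, the maximizer has a mixed strategy $\lambda$ with payoff at least $-\epsilon/2$ against every $(k,b)\in[K]\times\mathcal B_0$. Its payoff against every $(k,b)\in[K]\times\mathcal B$ is then at least $-\epsilon$. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem:enc} and~\ref{lem:markov}}\label{app:random}
\subsection{Proof of Lemma~\ref{lem:enc}}
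By rotation invariance, $\tilde\bS$, $\tilde\bV$ and the $\tilde\bZ_k$ are independent standard Gaussian matrices, and they are independent of $\Theta$. Starting from these matrices and $\Psi$, the encoder produces $\bzeta$ in finitely many steps, one for each pair $(k,t)$. Each step reads a list that is independent of everything generated before it.

Consider step $(k,t)$ and condition on the past. This fixes $\bsigma=(\sigma_{k,i})_{i\in I_t}$. Let $P_{\bsigma}$ be the law with density $\prod_{i\in I_t}f_{k,t}(u_i|\sigma_{k,i})$, and put $w(\bsigma)=P_{\bsigma}(\ell\le1)$. A given matrix of the list is marked and lies in a set $\mathcal U$ with probability
\[
e^{-n_t(\beta_{k,t}+\epsilon)}\,P_{\bsigma}\big(\mathcal U\cap\{\ell\le1\}\big).
\]
It follows that no matrix is marked with probability at most $\exp(-w(\bsigma)e^{n_t\epsilon})$. It also follows that, if some matrix is marked, the first marked one has law $P_{\bsigma}(\,\cdot\mid\ell\le1)$. So the law of the selected matrix is within
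\begin{equation}\label{eq:tv}
1-w(\bsigma)+\exp\big(-w(\bsigma)e^{n_t\epsilon}\big)
\end{equation}
of $P_{\bsigma}$ in total variation.

If each step drew its matrix exactly from $P_{\bsigma}$, the new vectors $\xi_{k,i}$ would be standard Gaussian and independent of the past. The result would be the ideal law. Couple this process with the actual one, step by step, for as long as they agree. The probability that they ever differ is at most the sum over steps of the mean of \eqref{eq:tv} under the ideal law.

Under that law the pairs $(U_{k,i},\sigma_{k,i})$, $i\in I_t$, are i.i.d. By the law of large numbers and \eqref{eq:beta}, $\frac1{n_t}\ln\ell\to-\epsilon$ in probability. Hence $\EE\,w(\bsigma)\to1$, and the mean of \eqref{eq:tv} tends to zero. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:markov}}
Since $L_tL_t^\T=I$ for every $t$, the matrix $\bomega$ is standard Gaussian and independent of $\Psi$. By rotation invariance, $\bomega'=\bomega\Psi$ is also standard Gaussian and independent of $\Psi$. The signal $\bJ$ is a function of $\bomega'$ and of independent randomness. Therefore the pair $(\bomega',\bJ)$ is independent of $\Psi$.

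For large $n$ the matrix $\gr{\bomega'}$ is almost surely invertible. The Schur complement of $\gr{\bomega'}$ in the positive semidefinite matrix $\gr{[\bomega';\bJ]}$ is $\hat\Lambda-\hat C\hat C^\T$. So $\hat C\hat C^\T\preceq\hat\Lambda$. As $\hat\Lambda\in(1+\kappa)\cJ$, we get $\hat b\in\cA_\kappa$. In particular $\hat C$ is bounded. Since $\gr{\bomega'}=I+o_P(1)$, it follows that $\gr{\bJ,\bomega'}=\hat C+o_P(1)$.

Next we show that each slot receives its share of these second moments. If there is only one slot, this is immediate. Otherwise, let $y\in\RR^n$ be a fixed row vector. The vector $y\Psi^\T$ is uniform on the sphere of radius $\|y\|$. The sum of the squares of its coordinates in $I_t$ is thus $\|y\|^2$ times a $\mathrm{Beta}\big(n_t/2,(n-n_t)/2\big)$ variable. This variable has mean $n_t/n$ and variance at most $1/(2n)$.

Condition on $(\bomega',\bJ)$, and apply this fact to the sums and differences of pairs of rows of $[\bomega';\bJ]$. Their squared norms divided by $n$ are bounded in probability, uniformly over strategies. Since $[\bomega';\bJ]\Psi^\T=[\bomega;\tilde\bJ]$, polarization gives
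\begin{equation}\label{eq:share}
\frac1n\sum_{i\in I_t}\tilde J_i\tilde J_i^\T=\lambda_t\hat\Lambda+o_P(1),\qquad
\frac1n\sum_{i\in I_t}\tilde J_i\omega_i^\T=\lambda_t\hat C+o_P(1).
\end{equation}

Finally, for $i\in I_t$ write $\zeta_i=L_t^\T\omega_i+\zeta_i^\perp$. The vectors $\zeta_i^\perp$ are independent centered Gaussian vectors with covariance $I-L_t^\T L_t\preceq I$. They are jointly independent of $\bomega$, $\Psi$ and the jammer's private randomness, and hence of $\tilde\bJ$. Given $\tilde\bJ$, each entry of $\frac1n\sum_{i\in I_t}\tilde J_i(\zeta_i^\perp)^\T$ has mean zero and variance at most $\tr\hat\Lambda/n=O(1/n)$. With \eqref{eq:share} this yields
\[
\frac1n\sum_{i\in I_t}\tilde J_i\zeta_i^\T=\lambda_t\hat CL_t+o_P(1).
\]
The law of large numbers gives $\frac1n\sum_{i\in I_t}\zeta_i\zeta_i^\T=\lambda_tI+o_P(1)$. We have now obtained every block of $\lambda_t\Pi_t(\hat b)$. The estimates depend on the strategy only through the bound on $\tr\hat\Lambda$, so they are uniform. \hfill$\blacksquare$

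\begin{thebibliography}{99}
\bibitem{costa} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.
\bibitem{caire} G.~Caire and S.~Shamai, ``On the achievable throughput of a multiantenna Gaussian broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.
\bibitem{wss} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.
\bibitem{bbt} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol.~31, no.~3, 1960.
\bibitem{survey} A.~Lapidoth and P.~Narayan, ``Reliable communication under channel uncertainty,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, 1998.
\bibitem{hn87} B.~Hughes and P.~Narayan, ``Gaussian arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~2, 1987.
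\bibitem{hn88} B.~Hughes and P.~Narayan, ``The capacity of a vector Gaussian arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~5, 1988.
\bibitem{cn91} I.~Csisz\'ar and P.~Narayan, ``Capacity of the Gaussian arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, 1991.
\bibitem{ps-colored} U.~Pereg and Y.~Steinberg, ``The arbitrarily varying channel with colored Gaussian noise,'' arXiv:1901.00929.
\bibitem{sarwate} A.~D. Sarwate, ``An AVC perspective on correlated jamming,'' in \emph{Proc. Int. Conf. Signal Processing and Communications (SPCOM)}, 2012.
\bibitem{zvjs} Y.~Zhang, S.~Vatedka, S.~Jaggi, and A.~D. Sarwate, ``Quadratically constrained myopic adversarial channels,'' arXiv:1801.05951.
\bibitem{cohen} A.~S. Cohen and A.~Lapidoth, ``The Gaussian watermarking game,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.
\bibitem{mihcak} P.~Moulin and M.~K. M{\i}h\c{c}ak, ``The parallel-Gaussian watermarking game,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~2, 2004.
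\bibitem{bdp} A.~J. Budkuley, B.~K. Dey, and V.~M. Prabhakaran, ``Communication in the presence of a state-aware adversary,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017; arXiv:1509.08299.
\bibitem{jahn} J.-H. Jahn, ``Coding of arbitrarily varying multiuser channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~2, 1981.
\bibitem{ps-bc} U.~Pereg and Y.~Steinberg, ``The arbitrarily varying broadcast channel with causal side information at the encoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.
\bibitem{sg} A.~D. Sarwate and M.~Gastpar, ``Relaxing the Gaussian AVC,'' arXiv:1209.2755.
\bibitem{hk} F.~Hosseinigoki and O.~Kosut, ``Capacity region of the Gaussian arbitrarily-varying broadcast channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.
\bibitem{medard} M.~M\'edard, ``Capacity of correlated jamming channels,'' in \emph{Proc. Allerton Conf.}, 1997.
\bibitem{kashyap} A.~Kashyap, T.~Ba\c{s}ar, and R.~Srikant, ``Correlated jamming on MIMO Gaussian fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~9, 2004.
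\bibitem{brady} M.~H. Brady, M.~Mohseni, and J.~M. Cioffi, ``Spatially-correlated jamming in Gaussian multiple access and broadcast channels,'' in \emph{Proc. Conf. Information Sciences and Systems}, 2006.
\bibitem{wsk} H.~Weingarten, S.~Shamai, and G.~Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. Information Theory and Applications Workshop}, 2007.
\bibitem{wlssv} H.~Weingarten, T.~Liu, S.~Shamai, Y.~Steinberg, and P.~Viswanath, ``The capacity region of the degraded multiple-input multiple-output compound broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.
\bibitem{chong} H.-F. Chong and Y.-C. Liang, ``An extremal inequality and the capacity region of the degraded compound Gaussian MIMO broadcast channel with multiple users,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{lapidoth} A.~Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, 1996.
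\bibitem{wmmse} S.~S. Christensen, R.~Agarwal, E.~de~Carvalho, and J.~M. Cioffi, ``Weighted sum-rate maximization using weighted MMSE for MIMO-BC beamforming design,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~12, 2008.
\bibitem{harsha} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.
\bibitem{willems} F.~M.~J. Willems, ``The maximal-error and average-error capacity region of the broadcast channel are identical: A direct proof,'' \emph{Probl. Control Inf. Theory}, vol.~19, no.~4, 1990.
\bibitem{sion} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, no.~1, 1958.
\end{thebibliography}
\end{document}
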